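# Which compact sets carry frequently universal Taylor series?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mouze and Munnier asked whether every compact set $K\subset\{|z|\ge1\}$ with connected complement carries a frequently universal Taylor series. Charpentier and Maronikolakis proved this when $K$ misses the unit circle and left the other case open. We give a necessary and sufficient condition, in terms of harmonic measure, valid for every $K$. The answer is negative for $[1,2]$, for arcs of the circle, and for some sets of Hausdorff dimension zero. It is positive for polar sets and for the middle-third Cantor set on the circle. We also determine exactly which weighted densities allow one function to work for all $K$.

## 1. Introduction

Write $D_r=\{|z|<r\}$, $\mathbb D=D_1$ and $\mathbb T=\partial\mathbb D$, and let $m$ be normalized length on $\mathbb T$. Let $\mathcal M$ be the family of nonempty compact sets $K\subset\mathbb C\setminus\mathbb D$ with connected complement. The space $A(K)$ consists of the continuous functions on $K$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|_K$. For $f\in H(\mathbb D)$, let $S_nf$ be its $n$-th Taylor partial sum at $0$.

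A *weight* is a sequence $\alpha=(\alpha_k)_{k\ge1}$ of nonnegative numbers with $\Lambda(x):=\sum_{k\le x}\alpha_k\to\infty$. The lower $\alpha$-density of $E\subset\mathbb N$ is
$$\liminf_{n\to\infty}\frac1{\Lambda(n)}\sum_{k\in E,\ 1\le k\le n}\alpha_k .$$
Let $FU_\alpha(K)$ be the set of $f\in H(\mathbb D)$ such that $\{n:S_nf\in U\}$ has positive lower $\alpha$-density for every nonempty open $U\subset A(K)$. For the natural density, $\alpha\equiv1$, we write $FU(K)$. These classes and their intersections are invariant under adding polynomials, so they are dense in $H(\mathbb D)$ whenever they are nonempty.

### Previous results

Nestoridis [N] proved that there are functions whose partial sums are dense in $A(K)$ for every $K\in\mathcal M$. Mouze and Munnier [MM1, MM2] showed that $\bigcap_{K\in\mathcal M}FU(K)=\emptyset$. They asked whether $FU(K)\ne\emptyset$ for each fixed $K$ [MM1, Problem 3].

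The best results known to me are those of Charpentier and Maronikolakis [CM1]:

* $FU(K)\neq\emptyset$ if $K\in\mathcal M$ and $K\cap\mathbb T=\emptyset$ (their Theorem B);
* $\bigcap_{K\in\mathcal M}FU_\alpha(K)\ne\emptyset$ for $\alpha_k=1/k$ (their Theorem A).

They leave open the case $K\cap\mathbb T\ne\emptyset$ [CM1, §3.3.2]. Their method is approximation by incomplete polynomials, for which see also [PV, CT, CM2].

### New results

For a nonpolar compact set $X$, let $\mu_X$ be its equilibrium measure, that is, harmonic measure at $\infty$. Let $g_X$ be its Green function with pole at $\infty$. For polar $X$, put $g_X\equiv+\infty$. For a Jordan domain $L\ni0$, let $\omega_L$ be the harmonic measure of $L$ at $0$.

Given $K\in\mathcal M$ and $t>1$, consider the following condition.

> $(H_t)$ For every $r\in(0,1)$ there is a bounded Jordan domain $L$ with analytic boundary such that $D_r\subset L$, $\overline L\cap K=\emptyset$, and $\omega_L\le t\,\mu_{K\cup\overline L}$.

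Thus harmonic measure on $\partial L$ from inside must be dominated by harmonic measure from outside, with $K$ acting as an obstacle. Define
$$\tau(K)=\inf\{t>1:(H_t)\text{ holds}\}\in[1,\infty].$$
If $K\cap\mathbb T=\emptyset$, we may take $L=\mathbb D$, and Hopf's lemma gives $\tau(K)<\infty$.

For a weight $\alpha$, put $\beta(t)=\limsup_n\Lambda(tn)/\Lambda(n)$. Call $\alpha$ *doubling* if $\beta(t)<\infty$ for some $t>1$, equivalently for all $t>1$. This is the $\Delta_2$ condition of [CM1]. Call $\alpha$ *slow* if $\sup_{t>1}\beta(t)<\infty$. The weight $1/k$ is slow. The constant weight is doubling but not slow.

**Theorem 1.** *For every $K\in\mathcal M$,*
$$FU(K)\neq\emptyset\iff\tau(K)<\infty .$$
*More generally:*

1. *If $\alpha$ is slow, then $\bigcap_{K\in\mathcal M}FU_\alpha(K)\neq\emptyset$.*
2. *If $\alpha$ is doubling but not slow, then $FU_\alpha(K)\ne\emptyset$ if and only if $\tau(K)<\infty$.*
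3. *There is a non-doubling weight $\alpha$ with $FU_\alpha(K)\neq\emptyset$ if and only if $\tau(K)=1$. It can then be chosen increasing, with $\alpha_n/\Lambda(n)\to0$.*

The number $\tau(K)$ is also an exact threshold for approximation. Put $\Pi(a,b)=\operatorname{span}\{z^k:a<k\le b\}$, and consider the following property.

> $(P_t)$ For every $r\in(0,1)$ there are $\theta\in(0,1)$, $R>1$ and $N$ such that, for all $n\ge N$ and all polynomials $\varphi$, some $P\in\Pi(n,tn)$ satisfies
> $$\|P\|_{D_r}+\|P-\varphi\|_K\le\theta^n\|\varphi\|_{D_R}.\tag{1}$$

**Theorem 2.** *For every $K\in\mathcal M$, $\ \tau(K)=\inf\{t>1:(P_t)\text{ holds}\}$.*

To estimate $\tau(K)$ we use two explicit objects. The first is the condition
$$\int_{\mathbb T}\frac{g_K(\xi)}{|\xi-\zeta|^2}\,dm(\xi)=\infty\qquad\text{for every }\zeta\in K\cap\mathbb T.\tag{G}$$
It says that $g_K(r\zeta)/(1-r)\to\infty$ as $r\uparrow1$ at these points. (See [CG] for the related question of Lipschitz continuity of Green functions.) The second is the function
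$$\kappa(\zeta)=1-\int_{|w|>1}\mathcal P_\zeta(w)\,d\mu_{K\cup\overline{\mathbb D}}(w),\qquad \mathcal P_\zeta(w)=\frac{|w|^2-1}{|w-\zeta|^2},\quad\zeta\in\mathbb T .$$
We shall see that $0\le\kappa\le1$ and that $\kappa$ is the density of $\mu_{K\cup\overline{\mathbb D}}$ on $\mathbb T$.

**Theorem 3.** *Let $K\in\mathcal M$.*

* *(a) If (G) fails, then $\tau(K)=\infty$.*
* *(b) $\tau(K)\ge1/\kappa(\zeta)$ for every $\zeta\in K\cap\mathbb T$.*
* *(c) If (G) holds, then $\tau(K)\le\sup_{\mathbb T}1/\kappa$.*
* *(d) If a component of $K$ with more than one point meets $\mathbb T$, then $\tau(K)=\infty$.*

For general $K$ the exact criterion is $(H_t)$, and I do not claim that (b) and (c) always match. Theorem 3 does give explicit answers for the following classes.

**Corollary 4.** *Let $K\in\mathcal M$.*

1. *If $K\subset\mathbb T$, then $FU(K)\ne\emptyset$ if and only if (G) holds. In that case $\tau(K)=1$.*
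2. *If $K$ has finitely many components, then $FU(K)\neq\emptyset$ if and only if every point of $K\cap\mathbb T$ is isolated in $K$.*
3. *Suppose that $K\cap\mathbb T=\{\zeta\}$ and $|w-\zeta|\le M(|w|-1)$ on $K$ for some $M$. Then $FU(K)\ne\emptyset$ if and only if $K\setminus\{\zeta\}$ is minimally thin at $\zeta$ in $\{|z|>1\}\cup\{\infty\}$.*
4. *If $m(K\cap\mathbb T)>0$, then $FU(K)=\emptyset$. The same conclusion holds for some $K\subset\mathbb T$ of Hausdorff dimension zero.*
5. *$\tau(K)=1$ if $K$ is polar, and also if $K$ is the image of the middle-third Cantor set under $x\mapsto e^{ix}$.*

*Moreover, $\bigcap_{K\in\mathcal M}FU_\alpha(K)\neq\emptyset$ if and only if $\alpha$ is slow.*

Thus Theorems A and B of [CM1] both become characterizations, and the question of Mouze and Munnier has a negative answer in general.

Two conjectures of [CM1] are settled as well. Conjecture 3 states that every polar $K\subset\{|z|>1\}$ has $FU_\alpha(K)\ne\emptyset$ for some non-doubling $\alpha$. It follows from Theorem 1(3) and Corollary 4(5). Conjecture 2 states that exactly the polar sets allow approximation of all continuous functions by polynomials $\sum_{k=\lfloor n/\tau_n\rfloor}^na_kz^k$ with $\tau_n\to1$. It is false: by Theorem 2 and diagonalization, the nonpolar Cantor set of Corollary 4(5) allows such approximation.

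Building $f$ from blocks of incomplete polynomials follows [CT, CM1]. Comparing two harmonic measures is in the spirit of Pritsker and Varga [PV]. The lemniscates of $w^b(1-w)$ used below are a classical device in the theory of overconvergence.

## 2. Standard tools

Write $p_\nu(z)=\int\log|z-w|\,d\nu(w)$. For nonpolar $X$ we use the representative $g_X=p_{\mu_X}-\log\operatorname{cap}X$. It is nonnegative and subharmonic on $\mathbb C$, and it vanishes quasi-everywhere (q.e.) on $X$, that is, outside a polar set. Basic potential theory, including (F1)–(F3), is in [R].

**(F1) Maximum principle.** Let $X$ be compact and nonpolar. If $v$ is subharmonic on $\mathbb C$, $v\le c$ on $X$, and $v\le t\log|z|+O(1)$ at infinity, then $v\le c+tg_X$.

**(F2) Hilbert's lemniscate theorem.** If $K\in\mathcal M$ and $U\supset K$ is bounded and open, there is a polynomial $q$ with $|q|<1$ on $K$ and $|q|>2$ off $U$.

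**(F3) Evans's theorem.** If $Z$ is an $F_\sigma$ polar subset of a nonempty compact set $K$, there is a probability measure $\lambda$ on $K$ with $p_\lambda=-\infty$ on $Z$. (The $F_\sigma$ case follows from the compact case by summation.)

**(F4) Hörmander's theorem** [H, Theorem 4.4.2]. If $\psi$ is subharmonic on $\mathbb C$ and $\int|h|^2e^{-\psi}dA<\infty$, then $\bar\partial u=h$ has a solution with
$$\int|u|^2e^{-\psi}(1+|z|^2)^{-2}dA\le\int|h|^2e^{-\psi}dA .$$

**(F5) The Carleman–Tsuji estimate** [T, Theorem III.67]. Let $u\ge0$ be bounded, continuous and subharmonic on $D_R$, with a zero on each circle $|s|=x<R$. Let $\Theta(x)$ be the angular measure of $\{u>0\}$ on that circle. Then, for $\rho<R/4$,
$$\sup_{D_\rho}u\le C\,\sup_{D_R}u\cdot\exp\Big(-\pi\int_{2\rho}^{R/2}\frac{dx}{x\,\Theta(x)}\Big),$$
where $C$ is an absolute constant.

## 3. Three descriptions of $\tau(K)$

Fix $K\in\mathcal M$ and put $\ell_t(z)=\max(\log|z|,\,t\log|z|)$. A *$(t,\varepsilon)$-barrier* is a subharmonic function $v$ on $\mathbb C$ such that
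$$v\equiv0\ \text{ in a neighbourhood of }K,\qquad v\le\ell_t+\varepsilon\ \text{ on }\mathbb C .$$
Let $(B_t)$ be the statement that a $(t,\varepsilon)$-barrier exists for every $\varepsilon>0$. We prove that, whenever $t'>t>1$,
$$(P_t)\Rightarrow(H_{t'}),\qquad(H_t)\Rightarrow(B_{t'}),\qquad(B_t)\Rightarrow(P_{t'}).$$
All three properties persist when $t$ increases. So these implications prove Theorem 2, and they also give
$$\tau(K)=\inf\{t>1:(B_t)\text{ holds}\}.\tag{2}$$

The first implication follows from the next lemma, which needs only a fixed accuracy of approximation.

**Lemma 5.** *Let $b\ge1$ be an integer, $\delta_b=2^{-b-3}$ and $s>1$. Suppose that for every $r<1$ there are $n\ge1$ and $P\in\Pi(n,sn)$ with $\|P\|_{D_r}\le\delta_b$ and $\|P-1\|_K\le\delta_b$. Then $(H_{(1+1/b)s})$ holds.*

*Proof.* Put $F=P^b(1-P)$. Then $|F|<2^{-b-2}$ on $K\cup D_r$, whereas $|F|\ge2^{-b-1}$ wherever $\operatorname{Re}P=1/2$. Choose $c\in(2^{-b-2},2^{-b-1})$ that is not the modulus of a critical value of $F$.

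The set $X=\{|F|\le c\}$ is a finite disjoint union of closed Jordan domains with analytic boundaries. Let $\overline L$ be the one containing $D_r$. By connectedness $\operatorname{Re}P<1/2$ on $\overline L$, so $\overline L\cap K=\emptyset$.

Outside $X$ we have $g_X=(\deg F)^{-1}\log(|F|/c)$. Inside $L$, the function $\log(c/|F|)$ is the sum of the Green functions of $L$ with poles at the zeros of $F$ in $L$, counted with multiplicity. Taking normal derivatives on $\partial L$ gives
$$(\deg F)\,\mu_X|_{\partial L}=\sum_{a\in L,\ F(a)=0}\omega(a,\cdot,L)\ \ge\ bn\,\omega_L ,$$
because $F$ vanishes at $0$ to order at least $bn$.

Since $K\cup\overline L\subset X$, domain monotonicity of harmonic measure gives $\mu_X\le\mu_{K\cup\overline L}$ on $\partial L$. As $\deg F\le(b+1)sn$, the lemma follows. ∎

**Lemma 6 (truncation).** *Let $V\le\ell_t+\varepsilon$ be subharmonic on $\mathbb C$, with $V\le0$ q.e. on $K$. Let $O$ be an open set with compact boundary such that $K\subset O\subset\{|z|>e^{-\varepsilon}\}$. Suppose that $V$ is bounded below by a positive constant near $\partial O$. Then a $(t+\varepsilon,\varepsilon)$-barrier exists.*

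*Proof.* The set $Z=K\cap\{V>0\}$ is polar, and it is $F_\sigma$ by upper semicontinuity. Take $\lambda$ from (F3). Put $h=p_\lambda-C$, with $C$ so large that $h<0$ on $K$ and $h\le\log^+|z|$ on $\mathbb C$.

The function $h$ is harmonic off $K$, hence bounded near $\partial O$. So, for small $\gamma\in(0,\varepsilon)$, the function $W=V+\gamma h$ is positive near $\partial O$. It is negative at every point of $K$.

Define $v=\max(W,0)$ on $O$ and $v=W$ elsewhere. Since $v=W$ near $\partial O$, the function $v$ is subharmonic. It vanishes on the open set $O\cap\{W<0\}$, which contains $K$. Finally $v\le\ell_{t+\varepsilon}+\varepsilon$, because the right side majorizes $W$ and is positive on $O$. ∎

**Proof that $(H_t)\Rightarrow(B_{t'})$.** Fix $0<\varepsilon<t'-t$, and choose $r<1$ with $t\log(1/r)<\varepsilon/2$. Take $L$ from $(H_t)$ and put $Y=K\cup\overline L$.

The function $p_{\omega_L}-\log|z|$ is the Green function of $L$ with pole $0$, extended by zero. Set
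$$V_0=tg_Y-(p_{\omega_L}-\log|z|).$$
Up to a constant, $V_0$ is the potential of the positive measure $t\mu_Y-\omega_L$ plus $\log|z|$. It is therefore subharmonic. Since $D_r\subset L$,
$$V_0\le t\log^+|z/r|-\log^+|r/z|\le\ell_t+\varepsilon/2 .$$
Off $\overline L$ we have $V_0=tg_Y\ge0$, and $V_0=0$ q.e. on $K$.

Take $q$ from (F2), with $U$ disjoint from $\overline L$. For small $\sigma>0$, Lemma 6 applies to $V=V_0+\sigma\log|q|$ and $O=\{|q|<2\}$, with $t+\sigma\deg q$ in place of $t$. Choosing $\sigma$ so that also $t+\sigma\deg q+\varepsilon\le t'$, we obtain a $(t',\varepsilon)$-barrier. ∎

**Proof that $(B_t)\Rightarrow(P_{t'})$.** Fix $r<r_1<1$ and $0<\varepsilon<\frac13\log(1/r_1)$. Let $v$ be a $(t,\varepsilon)$-barrier, vanishing on an open set $U$ with $K\subset U\subset D_R$. We have $v\le-2\varepsilon$ on $D_{r_1}$, so $U\cap D_{r_1}=\emptyset$.

Take $q$ from (F2) and put $w=v+\sigma\log|q|$. Here $\sigma>0$ is so small that $t_1:=t+\sigma\deg q<t'$ and $w\le-\varepsilon$ on $D_{r_1}$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\{|q|\le1\}$. Then $w\ge0$ on the support of $\bar\partial\chi$.

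Given $n$ and $\varphi$, (F4) yields $u$ with $\bar\partial u=\varphi\,\bar\partial\chi$ and
$$\int|u|^2e^{-2(n+1)w}(1+|z|^2)^{-2}dA\le C\|\varphi\|_{D_R}^2,\tag{3}$$
where $C$ does not depend on $n$ or $\varphi$. The function $P=\chi\varphi-u$ is entire, and it equals $-u$ near $0$ and near $\infty$.

Near $0$ we have $w\le\log|z|+O(1)$, so (3) forces $P$ to vanish there to order greater than $n$. Near $\infty$ we have $w\le t_1\log|z|+O(1)$, so (3) forces $P$ to be a polynomial of degree less than $(n+1)t_1+1$. Hence $P\in\Pi(n,t'n)$ for large $n$.

Choose $c_0$ with $\|q\|_K<c_0<1$. On the bounded open set $D_{r_1}\cup\{|q|<c_0\}$, the function $u$ is holomorphic and $w\le-c$ for some $c>0$. The mean value inequality and (3) give
$$|u|\le C'e^{-cn}\|\varphi\|_{D_R}\quad\text{on }\overline{D_r}\cup K .$$
Since $u=-P$ on $D_r$ and $u=\varphi-P$ on $K$, this proves (1). ∎

## 4. Proof of Theorem 1

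### 4.1. Necessity

Let $f\in FU_\alpha(K)$, and fix an integer $b\ge1$. The sets
$$I_i=\{n:\|S_nf-i\|_K<\delta_b/2\},\qquad i=0,1,$$
both have lower $\alpha$-density greater than some $d>0$.

Suppose that $s>1$ and $\beta(s)>1/d$. Then $\Lambda(n)<d\,\Lambda(sn)$ for infinitely many $n$. For all large such $n$, each $I_i$ has weight greater than $\Lambda(n)$ in $[1,sn]$, so it contains some $k_i\in(n,sn]$.

The polynomial $P=S_{k_1}f-S_{k_0}f$ lies in $\Pi(n,sn)$ and satisfies $\|P-1\|_K<\delta_b$. As $n\to\infty$, these polynomials tend to $0$ on every $D_r$ with $r<1$. Lemma 5 gives
$$\tau(K)\le(1+1/b)s .$$

If $\alpha$ is not slow, a suitable $s$ exists, so $\tau(K)<\infty$. If $\alpha$ is not doubling, every $s>1$ is suitable for every $b$, so $\tau(K)=1$.

### 4.2. A schedule of blocks

Suppose we are given numbers $t_j>1$ and positive integers $N_1<N_2<\cdots$ with $t_jN_j\ge N_j+1$. Put $J(n)=\max\{j:N_j\le n\}$, with $J(n)=1$ for $n<N_1$. Write $t(n)=t_{J(n)}$, and assume that
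$$\Lambda(t(n)n)\le M\Lambda(n)\qquad(n\ge n_1)\tag{4}$$
for some $M$ and some $n_1\ge N_1$ with $\Lambda(n_1)>0$.

Inductively, let $n_k'=\lfloor t(n_k)n_k\rfloor$, and let $n_{k+1}$ be the least integer with $\Lambda(n_{k+1})\ge2\Lambda(n_k')$. Then $n_k<n_k'<n_{k+1}$. Let $\nu(k)$ be the exponent of $2$ in $k$, and put
$$p_k=\min\{1+\nu(k),\,J(n_k)\},\qquad E_p=\bigcup_{k:\,p_k=p}(n_k',n_{k+1}]\cap\mathbb N .$$

**Lemma 7.** *Every $E_p$, $p\ge1$, has positive lower $\alpha$-density.*

*Proof.* By (4) and the minimality of $n_{k+1}$,
$$\Lambda(n_{k+1})\le M\Lambda(n_{k+1}-1)\le2M\Lambda(n_k')\le2M^2\Lambda(n_k).$$
The interval $(n_k',n_{k+1}]$ has weight at least $\Lambda(n_{k+1})/2$.

We have $p_k=p$ for all large $k\equiv2^{p-1}\pmod{2^p}$. Every large $n$ satisfies $n_{k+1}\le n<n_{k+1+2^p}$ for one such $k$. Hence $E_p\cap[1,n]$ has weight at least $\frac12(2M^2)^{-2^p}\Lambda(n)$. ∎

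In both constructions below we put $r_j=j/(j+1)$ and choose polynomials $P_k\in\Pi(n_k,n_k')$ that are bounded by $n_k^{-2}$ on the disc of radius $r_{J(n_k)}$. Then $f=\sum_kP_k$ belongs to $H(\mathbb D)$, and
$$S_nf=P_1+\dots+P_k\qquad(n_k'<n\le n_{k+1}).\tag{5}$$

### 4.3. Sufficiency in parts 2 and 3

Assume that $\tau(K)<\infty$, and put $t_j=\tau(K)+1/j$. Let $\varphi_1=0,\varphi_2,\dots$ enumerate the polynomials with coefficients in $\mathbb Q+i\mathbb Q$.

By Theorem 2 we can choose the $N_j$, independently of any weight, with the following property. For $n\ge N_j$ and $p,p'\le j$, some $P\in\Pi(n,t_jn)$ satisfies
$$\|P\|_{D_{r_j}}+\|P-(\varphi_p-\varphi_{p'})\|_K\le n^{-2}.$$

Let $\alpha$ be any weight satisfying (4), and set $p_0=1$. Let $P_k$ be the polynomial above for $n=n_k$, $j=J(n_k)$, $p=p_k$ and $p'=p_{k-1}$. The targets telescope and the errors are summable. Therefore
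$$P_1+\dots+P_k-\varphi_{p_k}\longrightarrow h\quad\text{in }A(K)$$
for some $h$. By (5), $S_nf\to\varphi_p+h$ as $n\to\infty$ in $E_p$. The functions $\varphi_p+h$ are dense in $A(K)$ by Mergelyan's theorem. Lemma 7 now gives $f\in FU_\alpha(K)$.

Since $t(n)\le\tau(K)+1$, every doubling weight satisfies (4). This completes part 2, which contains the assertion about $FU(K)$.

Now let $\tau(K)=1$, so that $t(n)=1+1/J(n)$. We construct a non-doubling weight satisfying (4). Put
$$c_k=\min\{\sqrt k,\ J(\lfloor k/2\rfloor)\},\qquad\alpha_n=\exp\sum_{k=1}^n\frac{c_k}{k}.$$
The sequence $(c_k)$ is nondecreasing and tends to infinity. Hence $\Lambda(3n)/\Lambda(n)\ge\alpha_{2n}/\alpha_n\to\infty$, and the increasing weight $\alpha$ is not doubling.

For $k\le n$ we have $\alpha_k\ge\alpha_n(k/n)^{c_n}$. Thus
$$\Lambda(n)\ge\frac{n\alpha_n}{c_n+1}\ge\frac{n\alpha_n}{2J(n)} .$$
The first inequality gives $\alpha_n/\Lambda(n)\to0$. For $n<k\le t(n)n$ we have $c_k\le J(n)$, and so $\alpha_k\le e\alpha_n$. Therefore
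$$\Lambda(t(n)n)-\Lambda(n)\le\frac{e\,n\alpha_n}{J(n)}\le2e\Lambda(n).$$
This is (4), and part 3 is proved.

### 4.4. Proof of part 1

There is a countable subfamily of $\mathcal M$ such that every $K\in\mathcal M$ lies in one of its members [N, Lemma 2.1]. Let $(K_p,\varphi_p)_{p\ge1}$ enumerate the pairs formed by such a member and a polynomial with coefficients in $\mathbb Q+i\mathbb Q$.

For any $K\in\mathcal M$ and any *fixed* $r<1$, the estimate (1) holds with some finite $t$. Indeed, $K/\sqrt r$ misses $\mathbb T$, so $\tau(K/\sqrt r)<\infty$. Apply Theorem 2 to this set with radius $\sqrt r$, and rescale.

Let $S$ be a polynomial with $\deg S\le n$ and $\|S\|_{D_{1/2}}\le2$. Then $\|S\|_{D_R}\le2(2R)^n$. Apply (1) on $K_p$ to $\varphi_p-S$, with index $an$ in place of $n$, where the integer $a$ satisfies $2R\theta^a<1$.

It follows that for each $j$ there are $t_j\ge2$ and $N_j$ with the following property. For $n\ge N_j$, $p\le j$ and every such $S$, some $P\in\Pi(n,t_jn)$ satisfies
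$$\|P\|_{D_{r_j}}+\|S+P-\varphi_p\|_{K_p}\le n^{-2}.$$

Let $\alpha$ be slow, and put $M=1+\sup_t\beta(t)$. Enlarge the $N_j$ so that they increase and $\Lambda(t_jn)\le M\Lambda(n)$ for $n\ge N_j$. Then (4) holds.

Choose $P_k$ inductively, using $n=n_k$, $j=J(n_k)$, $p=p_k$ and $S=P_1+\dots+P_{k-1}$. This is allowed because $\deg S\le n_k$ and $\|S\|_{D_{1/2}}\le\sum_{n\ge1}n^{-2}<2$. By (5), $S_nf\to\varphi_p$ uniformly on $K_p$ as $n\to\infty$ in $E_p$. Lemma 7 and Mergelyan's theorem give $f\in FU_\alpha(K)$ for all $K\in\mathcal M$. ∎

## 5. Proof of Theorem 3

We use the description (2) of $\tau(K)$ throughout.

### 5.1. Preliminaries

Suppose that $K$ is nonpolar. The function $g_K$ is bounded and harmonic in $\mathbb D$. It is continuous at the points of $\mathbb T\setminus K$. Being nonnegative and upper semicontinuous, it is also continuous wherever it vanishes, hence at almost every point of $K\cap\mathbb T$.

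So $g_K$ is the Poisson integral in $\mathbb D$ of $g_K|_{\mathbb T}$. Since $|\xi-r\zeta|^2=(1-r)^2+r|\xi-\zeta|^2$ for $\xi,\zeta\in\mathbb T$, we obtain
$$\frac{g_K(r\zeta)}{1-r}\ge\int_{\mathbb T}\frac{g_K(\xi)\,dm(\xi)}{(1-r)^2+|\xi-\zeta|^2}.\tag{6}$$

For arbitrary $K\in\mathcal M$, write $\mu=\mu_{K\cup\overline{\mathbb D}}$ and $G=g_{K\cup\overline{\mathbb D}}$. Then $0\le G\le\log^+|z|$, and $\mu$ is carried by $\{|w|\ge1\}$.

Since $p_\mu$ is constant in $\mathbb D$, we have $\int w^{-j}d\mu=0$ for $j\ge1$. Also $\int\xi^{-j}\mathcal P_\xi(w)\,dm(\xi)=w^{-j}$ for $|w|>1$ and $j\ge0$. Hence $\mu|_{\mathbb T}+(1-\kappa)m$ has the same Fourier coefficients as $m$, that is,
$$\mu|_{\mathbb T}=\kappa\,m.\tag{7}$$

For $|z|>1$, subtracting the potential formulas for $G(z)$ and $G(1/\bar z)=0$ gives
$$\log|z|-G(z)=\frac12\int_{|w|>1}\log\Big(1+\frac{(|z|^2-1)(|w|^2-1)}{|z-w|^2}\Big)d\mu(w).$$
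Divide by $\log|z|$ and apply Fatou's lemma. This yields
$$\limsup_{z\to\zeta,\ |z|>1}\frac{G(z)}{\log|z|}\le\kappa(\zeta)\qquad(\zeta\in\mathbb T).\tag{8}$$
In particular $\kappa\ge0$. Away from the closure of $K\setminus\mathbb T$, dominated convergence shows that $\kappa$ is continuous and equals the outer normal derivative of $G$.

Finally, put
$$V_t=tG-\log^+(1/|z|).$$

### 5.2. Proof of (a)

Suppose that the integral in (G) is finite at $\zeta\in K\cap\mathbb T$. Then $K$ is nonpolar. Suppose also that $(B_t)$ holds for some $t$, and let $v$ be a $(t,\varepsilon)$-barrier. By (F1), $v\le tg_K$.

The function $u=v-\log|z|$ is subharmonic off $0$ and bounded above near $0$, so it extends subharmonically to $\mathbb C$. On $\mathbb T$ it is at most $\min(\varepsilon,tg_K)$. For $r$ close to $1$ we have $v(r\zeta)=0$. The Poisson inequality then gives
$$\log\frac1r=u(r\zeta)\le\frac{1-r^2}{r}\int_{\mathbb T}\frac{\min(\varepsilon,tg_K(\xi))}{|\xi-\zeta|^2}\,dm(\xi).$$
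Letting $r\uparrow1$ shows that the integral is at least $1/2$, for every $\varepsilon>0$. But it tends to $0$ with $\varepsilon$, by dominated convergence. This is a contradiction. ∎

### 5.3. Proof of (b)

Suppose that $(B_t)$ holds. Every $(t,\varepsilon)$-barrier $v$ satisfies $v\le\varepsilon+V_t$. In $\mathbb D$ this is the definition, and outside $\mathbb D$ it follows from (F1) with $X=K\cup\overline{\mathbb D}$.

Since $v(\zeta)=0$ and $\varepsilon$ is arbitrary, the mean of $V_t$ over each circle $|z-\zeta|=\rho$ is nonnegative. On this circle, both $\log^+|z|$ and $\log^+(1/|z|)$ have mean $\rho/\pi+O(\rho^2)$. By (8), the mean of $V_t$ is at most
$$(t\kappa(\zeta)-1)\rho/\pi+o(\rho)\qquad(\rho\to0).$$
Hence $t\kappa(\zeta)\ge1$. ∎

### 5.4. Proof of (c)

Let $t>1$ satisfy $t\kappa\ge1$ on $\mathbb T$. By (7), $t\mu-m$ is a positive measure. Since $p_m=\log^+|z|$, the function
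$$V_t=p_{t\mu-m}+\log|z|+\text{const}$$
is subharmonic. Moreover $V_t\le\ell_t$ on $\mathbb C$, $V_t=\log|z|$ in $\mathbb D$, and $V_t=0$ q.e. on $K$.

Put $\psi=g_K$ if $K$ is nonpolar, and $\psi\equiv1$ if $K$ is polar. In both cases $\psi$ is subharmonic, $\psi\le\log^+|z|+C$, and $\psi=0$ q.e. on $K$. We claim that
$$\min_{\zeta\in\mathbb T}\frac{\psi(r\zeta)}{1-r}\to\infty\qquad(r\uparrow1).\tag{9}$$
This is clear in the polar case. Otherwise, the right side of (6) is continuous in $\zeta$ and increasing in $r$. It tends to $\infty$ at points of $K\cap\mathbb T$ by (G), and at points of $\mathbb T\setminus K$ because $g_K$ is continuous and positive there. Dini's theorem gives (9).

Given $\varepsilon>0$, choose $\sigma>0$ so small that $V=V_t+\sigma\psi\le\ell_{t+\varepsilon}+\varepsilon$. By (9), there is $r\in(e^{-\varepsilon},1)$ such that $V=\log r+\sigma\psi>0$ on $|z|=r$. The function $V$ is continuous near this circle. Lemma 6, with $O=\{|z|>r\}$, gives a $(t+2\varepsilon,\varepsilon)$-barrier. Thus $(B_{t'})$ holds for every $t'>t$, and $\tau(K)\le t$. ∎

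### 5.5. Proof of (d)

After a rotation, $K$ contains a continuum $\Gamma$ containing $1$ and some point $a\ne1$. Suppose that $(B_t)$ holds. The idea is that $\Gamma$ divides the exterior of the disc near $1$ into two sides, and on one of them the Green function is too small to allow a barrier.

*The two sides.* Use the coordinate $z=e^s$, $s\in B=D_{\rho_0}$, where $\rho_0<1$ is so small that $a\notin\exp\overline B$. Put $\Gamma'=\{s\in B:e^s\in\Gamma\}$. This set contains $0$ and lies in $\{\operatorname{Re}s\ge0\}$. By connectedness of $\Gamma$, it meets every circle $|s|=\rho<\rho_0$.

Every closed curve in $\mathbb C\setminus\Gamma$ has the same winding number about $1$ and about $a$. So $(z-1)/(z-a)$ has a continuous logarithm on $\mathbb C\setminus\Gamma$. The holomorphic functions $e^s-a$ and $(e^s-1)/s$ have no zeros in $B$, so they have logarithms there. Hence $\arg s$ has a continuous branch $\vartheta$ on $B\setminus\Gamma'$. Normalize it to take values in $(\pi/2,3\pi/2)$ on the left half of $B$.

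The open sets $O_0=\{\vartheta<\pi\}$ and $O_1=\{\vartheta>\pi\}$ partition $B\setminus(\Gamma'\cup(-\rho_0,0])$. The set $O_0$ contains the open upper left quadrant of $B$, and $O_1$ contains the open lower left quadrant.

*One side is small.* Since $\Gamma\cup\overline{\mathbb D}$ is a nondegenerate continuum, its Green function is continuous on $\mathbb C$ and vanishes on it. For $i=0,1$ put
$$G_i(s)=g_{\Gamma\cup\overline{\mathbb D}}(e^s)\,\mathbf 1_{O_i}(s).$$
These functions are bounded, nonnegative, continuous and subharmonic on $B$. They are positive on disjoint subsets of the right half-plane. The corresponding angular measures in (F5) satisfy $\Theta_0+\Theta_1\le\pi$, so $1/\Theta_0+1/\Theta_1\ge4/\pi$. Therefore
$$\sup_{D_{2\rho}}G_0\cdot\sup_{D_{2\rho}}G_1\le C^2\rho^4$$
for small $\rho$, with $C$ independent of $\rho$. For each such $\rho$, choose $i$ with $G_i\le C\rho^2$ on $D_{2\rho}$.

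*The contradiction.* Let $v$ be a $(t,\varepsilon)$-barrier. On the slit disc $\Omega=D_{2\rho}\setminus(-2\rho,0]$, define $u(s)=v(e^s)$ for $s\in O_i$ and $u(s)=0$ otherwise. Since $v$ vanishes near $\Gamma$, the function $u$ is subharmonic on $\Omega$. By (F1),
$$u\le\varepsilon+tG_i\le\varepsilon+tC\rho^2\quad\text{on }\Omega .$$

Let $Q$ be the closed disc of radius $\rho/4$ whose centre has modulus $\rho$ and argument $3\pi/4$ if $i=0$, or $5\pi/4$ if $i=1$. Then $Q\subset O_i$, and on $Q$ we have
$$u\le\varepsilon+\operatorname{Re}s\le\varepsilon-\rho/3 .$$
On the semicircle $\{|s|=\rho,\ \operatorname{Re}s\ge0\}$, the harmonic measure of $\partial Q$ in $\Omega\setminus Q$ is at least an absolute constant $c>0$, by compactness and scaling. The two-constants theorem gives
$$u\le\varepsilon+tC\rho^2-c\rho/3$$
on that semicircle. The right side is negative if we choose first $\rho$ and then $\varepsilon$ small. But the semicircle meets $\Gamma'$, where $u=0$. ∎

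## 6. Proof of Corollary 4

We first note that, for nonpolar $K\in\mathcal M$,
$$g_K(\xi)\ge\tfrac1{12}\,g_K(0)\min\{1,\operatorname{dist}(\xi,K)\}\qquad(\xi\in\mathbb T).\tag{10}$$
To see this, let $d>0$ denote the minimum and put $\xi'=(1-d/2)\xi$. Harnack's inequality in the disc of radius $d$ about $\xi$ gives $g_K(\xi)\ge g_K(\xi')/3$. Harnack's inequality in $\mathbb D$ gives $g_K(\xi')\ge g_K(0)d/4$. Note that $g_K(0)>0$.

**Part 1.** If $K\subset\mathbb T$, then $\kappa\equiv1$. Apply Theorem 3(a), (c) and Theorem 1.

**Part 2.** A non-isolated point of $K\cap\mathbb T$ lies in a nondegenerate component, and then Theorem 3(d) applies.

Conversely, suppose that all points of $K\cap\mathbb T$ are isolated in $K$. Then (G) holds, by (10) or because $K$ is polar. The set $K\setminus\mathbb T$ is compact, and $K\cup\overline{\mathbb D}$ has connected complement. So $\kappa$ is continuous on $\mathbb T$, and positive by Hopf's lemma. Theorem 3(c) gives $\tau(K)<\infty$.

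**Part 3.** For $w\in K$ and $\xi\in\mathbb T$ we have $|w-\zeta|\le M|w-\xi|$. This has two consequences:

* $\operatorname{dist}(\xi,K)\ge|\xi-\zeta|/(M+1)$, so (G) holds, by (10) or because $K$ is polar.
* $\mathcal P_\xi\le M^2\mathcal P_\zeta$ on $K\setminus\{\zeta\}$. As $\mathcal P_\zeta$ is $\mu$-integrable there, $\kappa$ is continuous on $\mathbb T$ by dominated convergence.

By Janiszewski's theorem, $K\cup\overline{\mathbb D}$ has connected complement. Hopf's lemma then gives $\kappa>0$ on $\mathbb T\setminus\{\zeta\}$. By Theorem 3(b), (c), we conclude that $\tau(K)<\infty$ if and only if $\kappa(\zeta)>0$.

Let $\Delta=\{|z|>1\}\cup\{\infty\}$, and let $\widehat R$ be the regularized reduced function of $\mathcal P_\zeta$ on $K\setminus\{\zeta\}$ in $\Delta$. By definition, minimal thinness at $\zeta$ means that $\widehat R\not\equiv\mathcal P_\zeta$ [AG, Chapter 9]. The measure $\mu|_\Delta$ is the balayage in $\Delta$ of the point mass at $\infty$ onto $K\setminus\{\zeta\}$. Hence
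$$\kappa(\zeta)=(\mathcal P_\zeta-\widehat R)(\infty).$$
The function $\mathcal P_\zeta-\widehat R$ vanishes q.e. on $K\cap\Delta$, and it is nonnegative and harmonic on the connected set $\Delta\setminus K$. So it vanishes identically exactly when $\kappa(\zeta)=0$.

**Part 4.** Suppose that $K_0=K\cap\mathbb T$ has positive measure. Differentiating the potential gives
$$r\,\partial_r\,g_{K_0}(r\zeta)=\frac12-\frac12\int\frac{1-r^2}{|\xi-r\zeta|^2}\,d\mu_{K_0}(\xi).$$
By Fatou's theorem this is bounded in $r$ for almost every $\zeta$. Also $g_{K_0}(r\zeta)\to0$ for almost every $\zeta\in K_0$. Hence $g_{K_0}(r\zeta)=O(1-r)$ for some $\zeta\in K_0$. Since $g_K\le g_{K_0}$, (6) shows that (G) fails.

For the example of dimension zero, take a nonpolar compact set $F\subset[-1,1]$ of Hausdorff dimension zero. A Cantor set with $2^j$ intervals of length $e^{-j^2}$ at stage $j$ will do. Let $T_N$ be the Chebyshev polynomial of degree $N$. The set $F_N=T_N^{-1}(F)\subset[-1,1]$ has dimension zero, and
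$$g_{F_N}=N^{-1}g_F\circ T_N\le C/N\quad\text{on }[-1,1].$$

Map $[-1,1]$ onto a given closed proper arc $I\subset\mathbb T$ by a Möbius transformation. Moving the pole of the Green function costs a factor independent of $N$, by Harnack's inequality in $\widehat{\mathbb C}\setminus[-1,1]$. So $I$ contains compact sets of dimension zero whose Green functions are uniformly as small as we wish, almost everywhere on $I$.

For $j\ge1$, choose such a set in each of the two arcs $\{e^{ix}:2^{-j-1}\le\pm x\le2^{-j}\}$, with bound $4^{-j}$. Let $K$ be the union of these sets and $\{1\}$. Then $K\in\mathcal M$ has dimension zero, and $g_K(\xi)\le C|\xi-1|^2$ almost everywhere on $\mathbb T$. So (G) fails at $1$.

**Part 5.** If $K$ is polar, then $\mu$ does not charge $K$. Thus $\kappa\equiv1$, and (G) holds by convention. Theorem 3(c) gives $\tau(K)=1$.

For the Cantor set, fix $\zeta\in K$. For each $j$, the arc of generation $j$ containing $\zeta$ has a middle gap of length $3^{-j-1}$, lying within distance $3^{-j}$ of $\zeta$. By (10), each of these disjoint gaps contributes at least a fixed positive amount to the integral in (G). So (G) holds, and part 1 gives $\tau(K)=1$.

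**The last assertion.** If $\alpha$ is slow, apply Theorem 1(1). If $\alpha$ is not slow, then $FU_\alpha([1,2])=\emptyset$ by §4.1 and Theorem 3(d). ∎
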